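\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[a4paper,textwidth=14cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\x}{\bar{x}}
\newcommand{\T}{\mathcal{T}_\eps}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ge}{\Gamma_D^\eps}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
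\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Sharp error estimates and non-Darcy limits for Stokes flow with Navier-slip in thin perforated layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Stokes flow in a periodically perforated layer of thickness and period $\eps$, with friction coefficient $\alpha\eps^\gamma$ on the solid and a prescribed normal stress on the outer boundary. Fabricius and Gahn proved weak two-scale convergence to a Darcy law when no direction is tangent to the whole solid surface. We strengthen this in two ways. First, for Lipschitz geometries and $H^1$ data, we prove error estimates of order $\sqrt\eps$ for the velocity and of order $\eps$ for the pressure. The constants are uniform from perfect slip to no slip, and both orders are optimal. Second, we remove the geometric hypothesis. If tangent directions exist, a second critical exponent $\gamma=1$ separates a degenerate Darcy law, a Brinkman law and a Stokes law. In dimensions two and three we identify the limit for every periodic Lipschitz geometry of the class considered and for all $\alpha$ and $\gamma$.
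\end{abstract}

\section{Introduction}

This paper deals with the slow flow of a viscous fluid through a perforated layer $\Omega^\eps\subset\R^n$, $n\ge2$, whose thickness and period are of order $\eps$. The velocity $u^\eps$ and the pressure $p^\eps$ solve
\begin{equation}\label{micro}
\left\{
\begin{aligned}
-\nabla\cdot\bigl(2\mu D(u^\eps)-p^\eps I\bigr)=f^\eps,\qquad \nabla\cdot u^\eps&=0&&\text{in }\Omega^\eps,\\
u^\eps\cdot\hat n=0,\qquad 2\mu[D(u^\eps)\hat n]_\tau+\alpha\eps^\gamma u^\eps&=g^\eps&&\text{on }\Ge,\\
\bigl(2\mu D(u^\eps)-p^\eps I\bigr)\hat n&=-p_b^\eps\hat n&&\text{on }\Gamma_N^\eps.
\end{aligned}\right.
\end{equation}
Here $\Ge$ is the solid surface, $\Gamma_N^\eps$ is the outer boundary, $\hat n$ is the outer normal, $D(u)=\sym\nabla u$, and $[\cdot]_\tau$ is the tangential part. The parameters are $\mu>0$, $\alpha\ge0$ and $\gamma\in\R$.

Fabricius and Gahn \cite{FG} showed that $(\eps^{-2}u^\eps,p^\eps)$ converges weakly in the two-scale sense to the solution of a two pressure Stokes model, which yields a Darcy law. The cell problems carry a perfect slip condition for $\alpha=0$ or $\gamma>-1$, a Navier condition for $\gamma=-1$, and a no-slip condition for $\gamma<-1$. Their theorem gives no rate. It also requires that the space
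\[
\cN:=\{\xi\in\R^n:\ \xi\cdot\hat n=0\text{ a.e. on the solid surface}\}
\]
be trivial, which excludes flat and grooved channels, parallel fibres and straight pillars. We address both points.

For no-slip conditions, Darcy's law goes back to Tartar \cite{Tartar} and Allaire \cite{Allaire}, and a first rate is due to Maru\v si\'c-Paloka and Mikeli\'c \cite{MM}. The order $\sqrt\eps$ for velocity and pressure was obtained by Shen \cite{Shen} and, for connected solids, by Balazi, Allaire and Omnes \cite{BAO}. Recently Lozinski \cite{Loz} reached this order for Lipschitz geometries and $H^1$ data. These estimates concern bulk domains with a Dirichlet condition on the entire boundary. For slip conditions the results we know of are qualitative; see \cite{AllaireSlip} for small obstacles and \cite{DFW} for nonlinear laws. Thicker layers with a pressure condition on top and bottom are treated, also without rates, in \cite{GR}.

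A transition from Darcy to Brinkman to Stokes behaviour was found in \cite{CDE}, and for thin layers in \cite{AS}, for boundary laws of Robin type written with the full gradient. For the impermeable walls in \eqref{micro}, the result of \cite{FG} shows that no such transition occurs when $\cN=\{0\}$. We show that it does occur when $\cN\ne\{0\}$, and that the limit flow then takes its values in $\cN$. For unperforated thin domains without oscillations, friction proportional to the thickness is known to produce a damping term \cite{Miura}, and tangent rigid motions are known to govern Korn's inequality \cite{LM}.

Several of our tools are borrowed. We measure errors with the unfolding operator and use the periodicity defect of test functions as Griso does \cite{Griso1,Griso2}. Multilinear interpolation on the $\eps$-mesh comes from the same papers, and was applied to Darcy's law in \cite{Loz}. Our correction of fluxes through cell faces is a variant of the restriction operators of \cite{Tartar,Allaire,FG}. The pressure estimate uses Aubin--Nitsche duality, in the form known for elliptic homogenization \cite{Griso2,Suslina}. The Brinkman limit is identified with Tartar's oscillating test functions. The new results are:
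\begin{itemize}
\item An error estimate of order $\sqrt\eps$ for the velocity, uniform in the slip length.
\item An estimate of order $\eps$ for the pressure, and for the velocity away from the lateral boundary. This holds although a boundary layer is present.
\item Matching lower bounds for velocity and pressure in every layer that is closed at top and bottom.
\item A uniform Korn inequality modulo tangent rigid motions, and the limit models for $\cN\neq\{0\}$.
\end{itemize}
We also find that the limit pressure equals the external pressure if the layer is open at top or bottom. This corrects a statement in the preprint version of \cite{FG}, see Remark~\ref{rem:open}.

Section~\ref{sec:micro} describes the microscopic model, and Section~\ref{sec:main} contains the results. Korn inequalities and existence are treated in Section~\ref{sec:korn}. The two-scale approximation is constructed in Section~\ref{sec:approx}, and the theorems are proved in Section~\ref{sec:proofs}. Two appendices list the facts we use about unfolding and the Bogovski\u{\i} operator.

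\section{The microscopic model}\label{sec:micro}

\subsection{The microscopic geometry and notations}

Put $d=n-1$, identify $\R^d$ with $\R^d\times\{0\}$, and write $x=(\x,x_n)$. Let $E_s$ be a non-empty open $\Z^d$-periodic subset of the slab $\R^d\times(-1,1)$, and let $E_f$ be the complement of $\overline{E_s}$ in the slab. With $Y=(0,1)^d\times(-1,1)$ we set
\[
Y_f=Y\cap E_f,\qquad \Gamma_D=Y\cap\partial E_f,\qquad S_N=\partial Y_f\cap\{|y_n|=1\}.
\]
We use the following regularity conditions throughout.
\begin{enumerate}[label=(G\arabic*)]
\item For each box $B\subset\R^d$ with integer vertices, $E_f\cap(B\times(-1,1))$ is a connected Lipschitz domain.
\item $\partial E_f$ meets the lateral faces of $Y$ in a set of surface measure zero, and $S_N$ agrees with its relative interior up to such a set.
\end{enumerate}
The solid may be connected. We call the layer \emph{closed} if $|S_N|=0$ and \emph{open} otherwise. Let $\Sigma=\prod_{j\le d}(0,L_j)$ with $L_j\in\N$, and let $\eps^{-1}\in\N$, $\eps\le\frac12$. Then
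\[
\Omega^\eps=\eps E_f\cap(\Sigma\times\R),\qquad \Ge=\partial\Omega^\eps\cap(\Sigma\times(-\eps,\eps)),\qquad \Gamma_N^\eps=\partial\Omega^\eps\setminus\Ge .
\]

Let $P$ be the orthogonal projection onto $\cN$, and let
\[
\cR=\{x\mapsto a+Ax:\ a\in\cN,\ A=PAP=-A^T\}.
\]
We call the geometry \emph{exceptional} if $e_n\in\cN$ and $\dim\cN\ge2$. By Lemma~\ref{lem:rigid}, this can happen only for open layers in dimension $n\ge4$.

The cubes $Q=\eps((0,1)^d+k)\subset\Sigma$, $k\in\Z^d$, are the \emph{base cells}. The unfolding of a function $\phi$ on $\Omega^\eps$ or $\Ge$ is
\[
\T\phi(\x,y)=\phi(\eps k+\eps y)\qquad\text{for }\x\in\eps((0,1)^d+k).
\]
We write $(\phi,\psi)_\eps=\eps^{-1}\int_{\Omega^\eps}\phi\cdot\psi$ and $(\phi,\psi)_{\Ge}=\int_{\Ge}\phi\cdot\psi$, with norms $\|\cdot\|_\eps$ and $\|\cdot\|_{\Ge}$. For a node $z\in\eps\Z^d\cap\overline\Sigma$, let $\zeta_z(\x)$ be the multilinear hat function and $\omega_z\subset\Sigma$ the box on which it is positive. Finally, $\Sigma_\eps=\{\x\in\Sigma:\varrho(\x)<\eps\}$, where $\varrho=\dist(\cdot,\partial\Sigma)$.

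\subsection{The weak formulation and the data}

Two rescaled friction coefficients will appear:
\[
\lambda=\alpha\eps^{\gamma+1},\qquad\theta=\alpha\eps^{\gamma-1}=\eps^{-2}\lambda .
\]
Let $V_\eps=\{\phi\in H^1(\Omega^\eps)^n:\phi\cdot\hat n=0\text{ on }\Ge\}$. For $f^\eps,g^\eps\in L^2$ and $p_b^\eps\in H^1(\Omega^\eps)$ put
\[
q^\eps=p^\eps-p_b^\eps,\qquad \cF^\eps=(f^\eps-\nabla p_b^\eps,\ \eps^{-1}g^\eps).
\]
On $X=L^2(Y_f)^n\times L^2(\Gamma_D)^n$ we use the pairing $\langle(F,G),\psi\rangle=\int_{Y_f}F\cdot\psi+\int_{\Gamma_D}G\cdot\psi$. A weak solution of \eqref{micro} is a pair $(u^\eps,q^\eps)\in V_\eps\times L^2(\Omega^\eps)$ with $\nabla\cdot u^\eps=0$ and
\begin{equation}\label{weak}
2\mu(Du^\eps,D\phi)_\eps+\theta(u^\eps,\phi)_{\Ge}-(q^\eps,\nabla\cdot\phi)_\eps=\ell_\eps(\phi):=\int_\Sigma\langle\T\cF^\eps,\T\phi\rangle\,d\x
\end{equation}
for all $\phi\in V_\eps$. This is the formulation of \cite{FG}, divided by $\eps$.

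\medskip\noindent\textbf{Assumption on the data.} For $\cF=(F,G)\in L^2(\Sigma,X)$ let
\[
\delta_\eps=\|\T\cF^\eps-\cF\|_{L^2(\Sigma,X)}.
\]
Statements about limits are made under the assumption
\begin{enumerate}[label=(A)]
\item $\T\cF^\eps\rightharpoonup\cF$ weakly in $L^2(\Sigma,X)$.
\end{enumerate}
The data of \cite{FG} satisfy (A), with $F=f^0-\nabla_{\x}p_b-\nabla_yp_b^1$ and $G=g^0$ in their notation. We need no separation of variables.

\begin{example}\label{ex}
Let $f^\eps=f\in H^1(\Sigma)^n$, $p_b^\eps=p_b\in H^2(\Sigma)$ and $g^\eps=\eps g(x/\eps)$ with a periodic $g\in L^2(\Gamma_D)^n$. Then $\cF=(f-\nabla_{\x}p_b,g)\in H^1(\Sigma,X)$ and $\delta_\eps\le C\eps$.
\end{example}

\section{Main results}\label{sec:main}

Let $H=H^1(Y_f)^n$, and let $\cH$ be the subspace of laterally periodic fields with $\psi\cdot\hat n=0$ on $\Gamma_D$. We write $H_\lambda$ for $H$ with the norm $(\|\psi\|_H^2+\lambda\|\psi\|^2_{L^2(\Gamma_D)})^{1/2}$. The space of cell pressures is $\cP=L^2(Y_f)/\R$ for a closed layer, with representatives of mean zero, and $\cP=L^2(Y_f)$ for an open layer. Put
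\[
a_\lambda(w,\psi)=2\mu\int_{Y_f}Dw:D\psi+\lambda\int_{\Gamma_D}w\cdot\psi .
\]

We begin with the \emph{Darcy regime}, defined by
\begin{equation}\label{D}
\cN=\{0\}\text{ and }\lambda\ge0,\qquad\text{or}\qquad\lambda\ge\lambda_*\text{ for a fixed }\lambda_*>0.\tag{D}
\end{equation}
For $\cF\in X$ the cell problem is to find $(w[\cF],\pi[\cF])\in\cH\times\cP$ with
\begin{equation}\label{cell}
a_\lambda(w,\psi)-\int_{Y_f}\pi\,\nabla\cdot\psi=\langle\cF,\psi\rangle\quad\text{for all }\psi\in\cH,\qquad\nabla\cdot w=0 .
\end{equation}
For $\cF\in L^2(\Sigma,X)$ and $i,j\le d$ let
\[
K_{ij}=\int_{Y_f}w[(e_j,0)]\cdot e_i\,dy,\qquad\beta_i(\x)=\int_{Y_f}w[\cF(\x)]\cdot e_i\,dy .
\]
For a closed layer, $q_0\in H_0^1(\Sigma)$ is the solution of Darcy's law
\begin{equation}\label{darcy}
\nabla_{\x}\cdot(\beta-K\nabla_{\x}q_0)=0\quad\text{in }\Sigma .
\end{equation}
For an open layer, $q_0=0$. In both cases we set
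\begin{equation}\label{u0}
u_0=w[\cF-(\nabla_{\x}q_0,0)],\qquad q_1=\pi[\cF-(\nabla_{\x}q_0,0)].
\end{equation}
For a closed layer, $(u_0,p_b+q_0,p_b^1+q_1)$ is the solution of the two pressure Stokes model of \cite{FG} with friction $\lambda$.

\begin{thm}[Error estimates]\label{thm:rate}
Assume \eqref{D}, let $\cF\in H^1(\Sigma,X)$, and put $m=\|\cF\|_{H^1(\Sigma,X)}$. Then
\begin{align}
\|\T(\eps^{-2}u^\eps)-u_0\|_{L^2(\Sigma,H_\lambda)}+\|\eps^{-1}\T(q^\eps-q_0)-q_1\|_{L^2(\Sigma,\cP)}&\le C(\sqrt\eps\,m+\delta_\eps),\label{rate1}\\
\|q^\eps-q_0\|_\eps+\bigl\|\varrho\,\bigl(\T(\eps^{-2}u^\eps)-u_0\bigr)\bigr\|_{L^2(\Sigma,H_\lambda)}&\le C(\eps\,m+\delta_\eps).\label{rate2}
\end{align}
The constant depends only on $E_f$, $\Sigma$, $\mu$ and, if $\cN\ne\{0\}$, on $\lambda_*$. It does not depend on $\eps$ or $\lambda$.
\end{thm}

\begin{prop}[Optimality]\label{prop:sharp}
Consider any closed layer, assume \eqref{D}, and take $f^\eps=e_n$, $g^\eps=0$, $p_b^\eps=0$. Then $\delta_\eps=0$, $u_0=0$ and $q_0=0$. For small $\eps$, and with $c>0$ independent of $\lambda$,
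\[
\|\T(\eps^{-2}u^\eps)-u_0\|_{L^2(\Sigma,H)}\ge c\sqrt\eps,\qquad\|q^\eps-q_0\|_\eps\ge c\,\eps .
\]
\end{prop}

For data without regularity we recover the convergence theorem of \cite{FG} in a stronger form.

\begin{cor}\label{cor}
Assume (A). Let $\cN=\{0\}$, or let $\alpha>0$ and $\gamma\le-1$. Define $u_0,q_0$ with $\lambda$ replaced by $\lambda_0=\lim_{\eps\to0}\lambda$, where $\lambda_0=\infty$ stands for the no-slip cell problem. Then $\|q^\eps-q_0\|_\eps\to0$ and $\T(\eps^{-2}u^\eps)\rightharpoonup u_0$ in $L^2(\Sigma,H)$. The latter convergence is strong if $\delta_\eps\to0$.
\end{cor}

\begin{rem}\label{rem:open}
For an open layer, \eqref{rate1} gives $\|p^\eps-p_b^\eps\|_\eps\le C\eps(m+\delta_\eps)$. Theorem~3.3 in the preprint version of \cite{FG}, the only version we have compared with, asserts a Darcy equation for the limit pressure in this case. That equation fails in general. For $f^\eps=x_1e_1$, $g^\eps=0$ and $p_b^\eps=0$ the limit pressure is zero, whereas $\nabla_{\x}\cdot\beta=K_{11}>0$ by Lemma~\ref{lem:cell}.
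\end{rem}

It remains to consider $\cN\ne\{0\}$ with $\alpha=0$ or $\gamma>-1$. The limit velocities lie in the spaces
\[
\cL=\begin{cases}\{\Phi\in L^2(\Sigma,\cN):\nabla_{\x}\cdot\Phi=0\}&\text{(closed layer)},\\ L^2(\Sigma,\cN)&\text{(open layer)},\end{cases}
\qquad\cW=\cL\cap H^1(\Sigma)^n .
\]
They are driven by the force $\bar F=P\bigl(\int_{Y_f}F+\int_{\Gamma_D}G\bigr)$. Let $\Pi_\eps$ be the orthogonal projection of $L^2(\Ge)^n$ onto $\cR$, and $\Pi_0$ that of $L^2(\Sigma)^n$ onto $\{r(\cdot,0):r\in\cR\}$.

We regard $\nabla_{\x}\Phi$ as an element of $\mathcal M=\{M\in\R^{n\times n}:PM=M,\ Me_n=0\}$. For $M\in\mathcal M$ let $(\chi_M,\pi_M)\in\cH\times\cP$, normalized by $P\int_{Y_f}\chi_M=0$, solve
\begin{equation}\label{cellM}
\int_{Y_f}(2\mu E_M-\pi_MI):\nabla\psi=0\quad\text{for all }\psi\in\cH,\qquad E_M:=\sym M+D\chi_M .
\end{equation}
The constraint is $\nabla\cdot\chi_M=0$ for a closed layer and $\nabla\cdot\chi_M=-\tr M$ for an open layer. The effective viscosity is $\cA(M,M')=2\mu\int_{Y_f}E_M:E_{M'}$.

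\begin{thm}[Layers with tangent directions]\label{thm:deg}
Assume (A) and $\cN\ne\{0\}$. In (ii) and (iii) assume that the geometry is not exceptional.
\begin{enumerate}[label=(\roman*)]
\item \emph{Darcy law: $\alpha>0$, $-1<\gamma<1$.} We have $\T(\theta u^\eps)\rightharpoonup U$ in $L^2(\Sigma,H)$, strongly if $\delta_\eps\to0$. Here $U=U(\x)$ is the orthogonal projection of $\bar F/|\Gamma_D|$ onto $\cL$.
\item \emph{Brinkman law: $\alpha>0$, $\gamma=1$.} We have
\begin{equation}\label{conv}
\T u^\eps\to U\ \text{ in }L^2(\Sigma,H),\qquad\T(Du^\eps)\to E_{\nabla U}\ \text{ in }L^2(\Sigma\times Y_f),
\end{equation}
where $U\in\cW$ is the unique solution of
\[
\int_\Sigma\cA(\nabla U,\nabla\Phi)+\alpha|\Gamma_D|\int_\Sigma U\cdot\Phi=\int_\Sigma\bar F\cdot\Phi\qquad\text{for all }\Phi\in\cW .
\]
\item \emph{Stokes law: $\gamma>1$ or $\alpha=0$.} If $\alpha>0$, then $(\theta\,\Pi_\eps u^\eps)(\cdot,0)\to\Pi_0\bar F/|\Gamma_D|$. If $\alpha=0$, a solution exists if and only if $\ell_\eps$ vanishes on $\cR$, and we assume this. In both cases \eqref{conv} holds for $u^\eps-\Pi_\eps u^\eps$, where $U\in\cW$ is the unique solution with $\Pi_0U=0$ of
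\[
\int_\Sigma\cA(\nabla U,\nabla\Phi)=\int_\Sigma(\bar F-\Pi_0\bar F)\cdot\Phi\qquad\text{for all }\Phi\in\cW .
\]
\end{enumerate}
\end{thm}

The pressure converges as well, and for closed layers the limit equations are explicit. Let $\kappa_j\in H^1(Y_f)$, $j\le d$, be the periodic function of mean zero with $\int_{Y_f}(e_j+\nabla\kappa_j)\cdot\nabla\varphi=0$ for all periodic $\varphi\in H^1(Y_f)$. Put $B_{ij}=\int_{Y_f}(e_i+\nabla\kappa_i)\cdot(e_j+\nabla\kappa_j)$.

\begin{prop}\label{prop:pressure}
Consider the situation of Theorem~\ref{thm:deg}. For an open layer, $\T q^\eps$ converges in $L^2(\Sigma\times Y_f)$, to $0$ in case (i) and to $\pi_{\nabla U}$ in cases (ii) and (iii). For a closed layer there is $q_0\in\mathcal D'(\Sigma)$ with $(q^\eps,\rho)_\eps\to|Y_f|\langle q_0,\rho\rangle$ for all $\rho\in C_0^\infty(\Sigma)$. In the three cases, respectively,
\begin{align*}
|\Gamma_D|U+|Y_f|P\nabla q_0&=\bar F,\\
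-\mu\textstyle\sum_{i,j}B_{ij}\partial_i\partial_jU+\alpha|\Gamma_D|U+|Y_f|P\nabla q_0&=\bar F,\\
-\mu\textstyle\sum_{i,j}B_{ij}\partial_i\partial_jU+|Y_f|P\nabla q_0&=\bar F-\Pi_0\bar F .
\end{align*}
\end{prop}

Corollary~\ref{cor} and Theorem~\ref{thm:deg} together cover all $\alpha\ge0$ and $\gamma\in\R$ if $n\le3$, and also in any dimension if the layer is closed.

\section{Korn inequalities and existence}\label{sec:korn}

For $v,\phi\in H^1(\Omega^\eps)^n$ we define
\begin{gather*}
a_\eps(v,\phi)=\int_\Sigma a_\lambda(\T v,\T\phi)\,d\x=2\mu\eps^2(Dv,D\phi)_\eps+\lambda(v,\phi)_{\Ge},\\
\tn\phi=\|\T\phi\|_{L^2(\Sigma,H_\lambda)},\qquad\tn\phi_\partial=\|\T\phi\|_{L^2(\Sigma_\eps,H_\lambda)} .
\end{gather*}
The following lemma extends \cite[Lemma 4.1]{FG}, where $\cN=\{0\}$.

\begin{lem}\label{lem:rigid}
A rigid motion that is tangent to $\partial E_f$ in $O=(-1,1)^n$ belongs to $\cR$. For a closed layer, $\cN\subset\R^d$. If $n\le3$, the geometry is not exceptional.
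\end{lem}

\begin{proof}
Let $\mathbf 1$ be the characteristic function of $E_f$. A smooth field $r$ is tangent in $O$ if and only if $r\cdot\nabla\mathbf 1=0$ in $\mathcal D'(O)$. Let $r=a+Ay$ be a tangent rigid motion and $\xi\in\cN$. Differentiating in the direction $\xi$ and using $\partial_\xi\mathbf 1=0$ gives $A\xi\cdot\nabla\mathbf 1=0$. So $A\cN\subset\cN$, and the skew matrix $A$ commutes with $P$. Comparing the points $y\in\Gamma_D$ and $y-e_j$ gives $Ae_j\in\cN$ for $j\le d$. Hence $(I-P)A$ is skew and has rank at most one, so it vanishes. Thus $A=PAP$, and then $a\in\cN$.

For a closed layer and $\xi\in\cN$ we have $|Y_f|\xi_n=\int_{\partial Y_f}y_n\,\xi\cdot\hat n=0$, since opposite faces cancel. In an exceptional geometry with $n\le3$, $\mathbf 1$ would depend on at most one horizontal variable. The connected periodic set $E_f$ would then be the whole slab, which is excluded.
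\end{proof}

Korn's second inequality and the usual compactness argument give
\begin{align}
\|\psi\|_H&\le C\bigl(\|D\psi\|_{L^2(Y_f)}+\|\psi\|_{L^2(\Gamma_D)}\bigr)&&\text{for }\psi\in H,\label{korn1}\\
\inf_{\xi\in\cN}\|\psi-\xi\|_H&\le C\|D\psi\|_{L^2(Y_f)}&&\text{for }\psi\in\cH.\label{korn2}
\end{align}
Indeed, a rigid motion vanishing on $\Gamma_D$ is zero, and a periodic one is constant. Together with Appendix~\ref{app:bog}, \eqref{korn2} shows that \eqref{cellM} is uniquely solvable.

In the same way, Lemma~\ref{lem:rigid} gives $\inf_{r\in\cR}\|\psi-r\|_{H^1(E_f\cap O)}\le C\|D\psi\|_{L^2(E_f\cap O)}$ for tangent fields $\psi$. Let $\phi\in V_\eps$. We apply this inequality, rescaled, over $\omega_z$ for every interior node $z$, and obtain $r_z\in\cR$. To a boundary node we assign the rigid motion of the nearest interior node, whose patch contains its own. Summation gives
\begin{equation}\label{korn3}
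\sum_z\|\T(\phi-r_z)\|^2_{L^2(\omega_z,H)}\le C\eps^2\|D\phi\|_\eps^2 .
\end{equation}
We use \eqref{korn2} and \eqref{korn3} if $\cN=\{0\}$, and \eqref{korn1} otherwise, to conclude that under \eqref{D}
\begin{equation}\label{coercive}
a_\lambda(\psi,\psi)\ge c\|\psi\|_{H_\lambda}^2\ \text{ on }\cH,\qquad a_\eps(\phi,\phi)\ge c\tn\phi^2\ \text{ on }V_\eps .
\end{equation}

Outside the Darcy regime we need more. Note that $\T r\to r(\cdot,0)$ uniformly for $r\in\cR$, and that $r(\cdot,0)$ determines $r$. Since $\cR$ has finite dimension, $\|r\|_{\Ge}$ is equivalent to $|a|+|A|$ uniformly in $\eps$. For the same reason, $\T\phi^\eps\to\Phi(\x)$ in $L^2(\Sigma,H)$ implies $\T\Pi_\eps\phi^\eps\to\Pi_0\Phi$ in $L^2(\Sigma,H)$.

\begin{lem}\label{lem:korn}
Assume that the geometry is not exceptional. For every $\phi\in V_\eps$ there is $W\in H^1(\Sigma,\cN)$ with
\[
\|W\|_{H^1(\Sigma)}+\eps^{-1}\|\T\phi-W\|_{L^2(\Sigma,H)}\le C\bigl(\|D\phi\|_\eps+\|\Pi_\eps\phi\|_{\Ge}\bigr).
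\]
\end{lem}

\begin{proof}
Put $\Lambda=\|D\phi\|_\eps$ and $W=\sum_z\zeta_z\,r_z(\cdot,0)$. For each base cell $Q$ let $r_Q=a_Q+A_Qx$ be the rigid motion of one of its vertices. We view $r_Q$ and $A=A_Q$ as piecewise defined over $\Sigma$. On $Q$ we have $W-r_Q(\cdot,0)=\sum_z\zeta_z(r_z-r_Q)(\cdot,0)$. All norms on affine maps are equivalent, so \eqref{korn3} yields
\begin{equation}\label{k4}
\|\T(\phi-r_Q)\|_{L^2(\Sigma,H)}+\|W-r_Q(\cdot,0)\|_{L^2(\Sigma)}+\eps\sum_{j\le d}\|\partial_jW-Ae_j\|_{L^2(\Sigma)}\le C\eps\Lambda .
\end{equation}
The upper left $d\times d$ block $A'$ of $A$ is skew. By Korn's inequality on $\Sigma$ for $(W_1,\dots,W_d)$, the block $A'$ differs from its mean by at most $C\Lambda$ in $L^2(\Sigma)$.

The map $A\mapsto A'$ is injective on skew matrices with $A=PAP$. Indeed, $A'=0$ means $A=c\otimes e_n-e_n\otimes c$ with $c\in\R^d$. If $c\ne0$, then both $c$ and $e_n$ lie in $\cN$, which is the exceptional case. Hence $\|A-A_0\|_{L^2(\Sigma)}\le C\Lambda$, where $A_0$ is the mean of $A$.

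By Poincar\'e's inequality there is $r_0=a_0+A_0x\in\cR$ with $\|W-r_0(\cdot,0)\|_{H^1(\Sigma)}\le C\Lambda$. For $\x\in Q$,
\[
|\T(r_Q-r_0)|\le|r_Q(\x,0)-W|+|W-r_0(\x,0)|+C\eps|A-A_0| .
\]
With \eqref{k4} this gives $\|\phi-r_0\|_{\Ge}\le C\Lambda$. Therefore $|a_0|+|A_0|\le C(\Lambda+\|\Pi_\eps\phi\|_{\Ge})$, and $\|W\|_{H^1}$ and $\|A\|_{L^2}$ obey the same bound. The remaining estimate follows from \eqref{k4} and $\|\T r_Q-r_Q(\x,0)\|_H\le C\eps|A|$.
\end{proof}

We turn to the divergence equation. By (G1), for each $j\le d$ there is $\varphi_j\in C_0^\infty(E_f)$ with $\int_{\{y_j=0\}}\varphi_j=1$, supported in a small ball that is centred on the face $\{y_j=0\}$ of $Y$ and meets no other lattice hyperplane. Let $s$ run over the faces of the base cells, including those on $\partial\Sigma$. If $s$ is orthogonal to $e_j$, let $J_s(\phi)$ be $\eps^{-d}$ times the integral of $\phi\cdot e_j$ over the fluid part of $s\times(-\eps,\eps)$. For any family $J=(J_s)$ and $\rho\in L^2(\Omega^\eps)$ put
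\[
|J|^2=\eps^d\sum_sJ_s^2,\qquad(\diver J)|_Q=\eps^{-1}\sum_{s\subset\partial Q}\pm J_s,\qquad\bar\rho=\int_{Y_f}\T\rho\,dy,
\]
with the signs of the outer normal of $Q$. For a closed layer and $\phi\in V_\eps$, the divergence theorem reads $\overline{\nabla\cdot\phi}=\diver J(\phi)$.

\begin{lem}\label{lem:div}
For $\rho\in L^2(\Omega^\eps)$ there is $b\in H^1(\Omega^\eps)^n$ with $b=0$ on $\Ge$, $\nabla\cdot b=\rho$, and the following bound.
\begin{enumerate}[label=(\roman*)]
\item For an open layer, $\tn b\le C\eps\|\rho\|_\eps$.
\item For a closed layer and any given $J$ with $\diver J=\bar\rho$, $\tn b\le C(\eps\|\rho\|_\eps+|J|)$.
\end{enumerate}
In particular, $\nabla\cdot:V_\eps\to L^2(\Omega^\eps)$ is onto.
\end{lem}

\begin{proof}
For (i), apply the operator of Appendix~\ref{app:bog} in each cell. For (ii), let $b_1=\sum_sJ_s\varphi_se_j$, where $\varphi_s$ is the translate of $\varphi_j(x/\eps)$ to $s$. Then $J(b_1)=J$ and $\tn{b_1}\le C|J|$. The function $\rho-\nabla\cdot b_1$ has mean zero in each cell, and we add the cellwise Bogovski\u{\i} solution. An admissible $J$ always exists: sum $\eps\bar\rho$ along the rows parallel to $e_1$.
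\end{proof}

By the standard theory of saddle point problems, \eqref{weak} is therefore uniquely solvable if $\alpha>0$ or $\cN=\{0\}$. This remains true with a prescribed divergence. If $\alpha=0$, the kernel of $a_\eps$ on $V_\eps$ is $\cR$. A solution then exists if and only if $\ell_\eps|_{\cR}=0$, and it is unique up to adding an element of $\cR$ to the velocity.

\section{The two-scale approximation}\label{sec:approx}

In this section we assume \eqref{D}. No constant depends on $\lambda$.

\begin{lem}\label{lem:cell}
Problem \eqref{cell} is uniquely solvable, and $\|w[\cF]\|_{H_\lambda}+\|\pi[\cF]\|_{\cP}\le C\|\cF\|_X$. The matrix $K$ is symmetric, and $c|\xi|^2\le K\xi\cdot\xi\le C|\xi|^2$ for $\xi\in\R^d$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{coercive} and Appendix~\ref{app:bog}, whose test fields vanish on $\Gamma_D$. If $\psi\in\cH$ is solenoidal and $\psi\cdot\hat n=0$ a.e. on $S_N$, then integrating $\nabla\cdot(y_j\psi)$ gives
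\begin{equation}\label{flux}
\int_{Y_f}\psi\cdot e_j=\int_{\partial Y_f\cap\{y_j=0\}}\psi\cdot e_j=\int_{\partial Y_f\cap\{y_j=1\}}\psi\cdot e_j\qquad(j\le d).
\end{equation}
Periodize $\sum_j\xi_j\varphi_je_j$ and remove its divergence by a field in $H_0^1(Y_f)^n$. The result $\psi$ vanishes on $\Gamma_D\cup S_N$, satisfies $\|\psi\|_{H_\lambda}\le C|\xi|$, and has $\int_{Y_f}\psi\cdot\xi=|\xi|^2$ by \eqref{flux}. With $w=w[(\xi,0)]$ we have $K\xi\cdot\xi=a_\lambda(w,w)$, and so $|\xi|^2=a_\lambda(w,\psi)\le C(K\xi\cdot\xi)^{1/2}|\xi|$. Symmetry follows from that of $a_\lambda$.
\end{proof}

For the duality argument we have to allow a source of mass. Let $\cF\in H^1(\Sigma,X)$ and $h\in L^2(\Omega^\eps)$, with $h=0$ if the layer is open. Put $m=\|\cF\|_{H^1(\Sigma,X)}+\|h\|_\eps$. We define $(u_0,q_0,q_1)$ as before, but with $\bar h$ on the right-hand side of \eqref{darcy}.

On a bounded convex domain, the solution of the Dirichlet problem for $\Delta$ with an $L^2$ right-hand side lies in $H^2$, and $\|\nabla^2q\|_{L^2}\le\|\Delta q\|_{L^2}$ \cite[Chapter 3]{Grisvard}. A linear change of variables and Lemma~\ref{lem:cell} give
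\begin{equation}\label{reg}
\|q_0\|_{H^2(\Sigma)}+\|u_0\|_{H^1(\Sigma,H_\lambda)}+\|q_1\|_{H^1(\Sigma,L^2(Y_f))}\le Cm .
\end{equation}

\begin{prop}\label{prop:approx}
There are $\tilde v\in V_\eps$ and $\tilde q\in L^2(\Omega^\eps)$ with $\nabla\cdot\tilde v=h$,
\begin{equation}\label{app1}
\|\T\tilde v-u_0\|_{L^2(\Sigma,H_\lambda)}+\|\eps^{-1}\T(\tilde q-q_0)-q_1\|_{L^2(\Sigma\times Y_f)}\le C\eps m,
\end{equation}
and, for all $\phi\in V_\eps$,
\begin{equation}\label{app2}
\Bigl|a_\eps(\tilde v,\phi)-(\tilde q,\nabla\cdot\phi)_\eps-\int_\Sigma\langle\cF,\T\phi\rangle\Bigr|\le Cm\bigl(\eps\tn\phi+\sqrt\eps\,\tn\phi_\partial\bigr).
\end{equation}
\end{prop}

\begin{proof}
\emph{Interpolation.} A superscript $z$ denotes the mean over $\x\in\omega_z$. Extending periodically in $y$, we set
\[
v^*(x)=\sum_z\zeta_z(\x)\,u_0^z(x/\eps)\in V_\eps,\qquad\tilde q(x)=q_0(\x)+\eps\sum_z\zeta_z(\x)\,q_1^z(x/\eps).
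\]
The functions $\T\zeta_z$ sum to one, vanish for $\x\notin\omega_z$, and are uniformly Lipschitz in $y$. Since $\T v^*-u_0=\sum_z\T\zeta_z\,(u_0^z-u_0)$, and likewise for the pressure, \eqref{reg} and \eqref{U3} give \eqref{app1} with $v^*$ in place of $\tilde v$.

\emph{The divergence.} From $\eps\T(\nabla\cdot v^*)=\nabla_y\cdot(\T v^*-u_0)$ we see that $\rho=h-\nabla\cdot v^*$ satisfies $\|\rho\|_\eps\le Cm$. We claim that Lemma~\ref{lem:div} provides $b$ with $\nabla\cdot b=\rho$ and $\tn b\le C\eps m$. For an open layer this is immediate.

For a closed layer let $\bar u_0=\beta-K\nabla_{\x}q_0\in H^1(\Sigma)^d$, and let $J_s^0$ be the mean of $\bar u_0\cdot e_j$ over the face $s\perp e_j$. Then $\diver J^0=\bar h$, so $\diver(J^0-J(v^*))=\bar\rho$. For $s\subset\partial Q$ and almost every $\x\in Q$, identity \eqref{flux} and the trace inequality give
\[
|J_s(v^*)-\bar u_0(\x)\cdot e_j|\le C\|(\T v^*-u_0)(\x)\|_H .
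\]
Also $\|J_s^0-\bar u_0\cdot e_j\|_{L^2(Q)}\le C\eps\|\nabla\bar u_0\|_{L^2(Q)}$ by Poincar\'e's inequality. Squaring, integrating over $Q$ and summing, we find $|J^0-J(v^*)|\le C\eps m$. This proves the claim, and $\tilde v=v^*+b$ satisfies \eqref{app1}.

\emph{The residual.} For $\psi\in H$, not necessarily periodic, define
\[
R(\x)[\psi]=a_\lambda(u_0(\x),\psi)-\int_{Y_f}q_1(\x)\nabla_y\cdot\psi+\int_{Y_f}\nabla_{\x}q_0(\x)\cdot\psi-\langle\cF(\x),\psi\rangle .
\]
Then $\|R\|_{H^1(\Sigma,H_\lambda')}\le Cm$, and $R(\x)$ vanishes on $\cH$. We have $-(q_0,\nabla\cdot\phi)_\eps=(\nabla_{\x}q_0,\phi)_\eps$, because either $q_0=0$, or the layer is closed and $q_0\in H_0^1(\Sigma)$. By \eqref{app1} and \eqref{U4}, the expression in \eqref{app2} therefore differs by at most $C\eps m\tn\phi$ from
\[
\int_\Sigma R[\T\phi]\,d\x=\sum_z\int_{\omega_z}R[\T(\zeta_z\phi)]\,d\x .
\]
If $z$ is an interior node, then $\int_{\omega_z}\T(\zeta_z\phi)\,d\x\in\cH$ by (U2), and $R^z$ vanishes on this field. So we may replace $R$ by $R-R^z$, and by \eqref{U3} these nodes contribute at most $C\eps m\tn\phi$. For boundary nodes we have $\omega_z\subset\Sigma_\eps$. They contribute at most $C\|R\|_{L^2(\Sigma_\eps,H_\lambda')}\tn\phi_\partial\le C\sqrt\eps\,m\tn\phi_\partial$.
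\end{proof}

\begin{lem}\label{lem:dual}
Let $(v',q')\in V_\eps\times L^2(\Omega^\eps)$ solve
\begin{equation}\label{dual}
a_\eps(v',\phi)-(q',\nabla\cdot\phi)_\eps=\int_\Sigma\langle\cF,\T\phi\rangle\quad\text{for all }\phi\in V_\eps,\qquad\nabla\cdot v'=h .
\end{equation}
Then $\|\T v'-u_0\|_{L^2(\Sigma,H_\lambda)}\le C\sqrt\eps\,m$, $\ \tn{v'}\le Cm$ and $\tn{v'}_\partial\le C\sqrt\eps\,m$.
\end{lem}

\begin{proof}
Test \eqref{dual} and \eqref{app2} with the solenoidal field $v'-\tilde v$. Then \eqref{coercive} and \eqref{app1} give the first bound. The other two follow from it by \eqref{reg} and \eqref{U3}.
\end{proof}

\section{Derivation of the macroscopic models}\label{sec:proofs}

\subsection{The Darcy regime (Proof of Theorem~\ref{thm:rate})}

Take $(\tilde v,\tilde q)$ from Proposition~\ref{prop:approx} with $h=0$. Put
\[
\hat v=\eps^{-2}u^\eps-\tilde v,\qquad\hat q=q^\eps-\tilde q,\qquad\tau=\eps m+\delta_\eps .
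\]
Then $\nabla\cdot\hat v=0$, and by \eqref{weak} and \eqref{app2}, for all $\phi\in V_\eps$,
\begin{equation}\label{err}
a_\eps(\hat v,\phi)-(\hat q,\nabla\cdot\phi)_\eps=:\Res(\phi),\qquad|\Res(\phi)|\le C\tau\tn\phi+C\sqrt\eps\,m\tn\phi_\partial .
\end{equation}

\emph{Step 1: energy estimate.} The choice $\phi=\hat v$ gives $\tn{\hat v}\le C(\sqrt\eps\,m+\delta_\eps)$. Next choose $\phi$ with $\T\phi=\mathcal B(\T\hat q)$, where $\mathcal B$ is the operator of Appendix~\ref{app:bog}. Then
\[
(\hat q,\nabla\cdot\phi)_\eps=\eps^{-1}\|\T\hat q\|^2_{L^2(\Sigma,\cP)},\qquad\tn\phi\le C\|\T\hat q\|_{L^2(\Sigma,\cP)}.
\]
Hence $\eps^{-1}\|\T\hat q\|_{L^2(\Sigma,\cP)}\le C(\sqrt\eps\,m+\delta_\eps)$. With \eqref{app1} this proves \eqref{rate1}.

\emph{Step 2: the pressure.} We show that $\|\hat q\|_\eps\le C\tau$. For an open layer this is contained in Step 1. For a closed layer let $v'$ solve \eqref{dual} with zero force and $h=\hat q$. Testing \eqref{dual} with $\hat v$ gives $a_\eps(\hat v,v')=0$. Thus \eqref{err} and Lemma~\ref{lem:dual} yield
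\[
\|\hat q\|_\eps^2=-\Res(v')\le C\tau\|\hat q\|_\eps+C\sqrt\eps\,m\cdot\sqrt\eps\,\|\hat q\|_\eps\le C\tau\|\hat q\|_\eps .
\]
Since $\|\tilde q-q_0\|_\eps\le C\eps m$, the pressure estimate in \eqref{rate2} follows.

\emph{Step 3: the weighted estimate.} The function $\eta=(\varrho-\eps)_+$ is bounded, $1$-Lipschitz, and zero on $\Sigma_\eps$. We have the pointwise identity
\[
|D(\eta\hat v)|^2=D\hat v:D(\eta^2\hat v)+|\sym(\hat v\otimes\nabla\eta)|^2 .
\]
Now use \eqref{err} with $\phi=\eta^2\hat v$, for which $\tn\phi_\partial=0$ and $\tn\phi\le C\tn{\eta\hat v}$. By \eqref{coercive} and Step 2,
\[
c\tn{\eta\hat v}^2\le2(\hat q,\nabla\eta\cdot\eta\hat v)_\eps+\Res(\eta^2\hat v)+2\mu\eps^2\|\hat v\|_\eps^2\le C\tau\tn{\eta\hat v}+C\tau^2 .
\]
So $\tn{\eta\hat v}\le C\tau$. Since $\|\varrho(\x)-\T\eta(\x,\cdot)\|_{W^{1,\infty}(Y)}\le C\eps$, we obtain
\[
\|\varrho\,\T\hat v\|_{L^2(\Sigma,H_\lambda)}\le\tn{\eta\hat v}+C\eps\tn{\hat v}\le C\tau .
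\]
Together with \eqref{app1} this proves \eqref{rate2}.\qed

\subsection{Optimality and rough data (Proofs of Proposition~\ref{prop:sharp} and Corollary~\ref{cor})}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
In a closed layer, \eqref{cell} with $\cF=(e_n,0)$ is solved by $w=0$ and $\pi=y_n$. So $u_0=0$, $q_0=0$, and $q_1\ne0$ in $\cP$. Estimate \eqref{rate1} gives $\|q^\eps\|_\eps\ge\eps(\|q_1\|_{L^2(\Sigma,\cP)}-C\sqrt\eps)$.

The field $\psi=(\partial_n\varphi_1)e_1-(\partial_1\varphi_1)e_n$ is solenoidal, has compact support in $E_f$, and satisfies $\int_{\{y_1>0\}}\psi_n=1$. Let $\phi$ be the restriction to $\Omega^\eps$ of $\sum\psi(x/\eps-k)$, summed over $k\in\Z^d$ with $k_1=0$. Then $\phi=0$ on $\Ge$, $\tn\phi\le C\sqrt\eps$ and $\ell_\eps(\phi)=\eps|\Sigma|/L_1$. Therefore
\[
\eps|\Sigma|/L_1=a_\eps(\eps^{-2}u^\eps,\phi)\le C\sqrt\eps\,\|\T(\eps^{-2}u^\eps)\|_{L^2(\Sigma,H)} .\qedhere
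\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For fixed $\cF\in X$, the solution $w$ of \eqref{cell} converges in $H$ as $\lambda\to\lambda_0$. For $\lambda_0<\infty$ this follows from \eqref{coercive}. For $\lambda_0=\infty$, weak limit points vanish on $\Gamma_D$ and solve the no-slip problem, and the inequality $2\mu\|Dw\|^2_{L^2}\le\langle\cF,w\rangle$ makes the convergence strong. By Lemma~\ref{lem:cell} and dominated convergence, $(u_0,q_0)$ converges in $L^2(\Sigma,H)\times H^1(\Sigma)$ for every $\cF\in L^2(\Sigma,X)$. Moreover, $(u_0,q_0)$ is bounded in this space by $C\|\cF\|_{L^2(\Sigma,X)}$. If $\delta_\eps\to0$, we apply Theorem~\ref{thm:rate} to approximations of $\cF$ in $H^1(\Sigma,X)$ and obtain strong convergence.

In general, subtract from $\cF^\eps$ the data whose unfolding is the cellwise mean of $\cF$. By linearity it remains to treat $\T\cF^\eps\rightharpoonup0$. Theorem~\ref{thm:rate} with $\cF=0$ bounds $\tn{\eps^{-2}u^\eps}$ and $\|q^\eps\|_\eps$, and gives $\|q^\eps\|_\eps\to0$ for an open layer. Let $v'$ solve \eqref{dual} with a fixed force $\cF'\in H^1(\Sigma,X)$ and a bounded family $h=h^\eps$. By the symmetry of $a_\eps$,
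\[
\int_\Sigma\langle\cF',\T(\eps^{-2}u^\eps)\rangle-(q^\eps,h^\eps)_\eps=\ell_\eps(v').
\]
The space $H^1(\Sigma,H)$ embeds compactly in $L^2(\Sigma,X)$. So $\T v'$ is relatively compact there, by Lemma~\ref{lem:dual} and \eqref{reg}, and hence $\ell_\eps(v')\to0$. The choice $h^\eps=0$ gives the weak convergence of the velocity. For a closed layer, the choice $\cF'=0$, $h^\eps=q^\eps$ gives $\|q^\eps\|_\eps\to0$.
\end{proof}

\subsection{The case $\cN\ne\{0\}$ (Proofs of Theorem~\ref{thm:deg} and Proposition~\ref{prop:pressure})}

We first solve \eqref{cellM} for closed layers.

\begin{lem}\label{lem:explicit}
For a closed layer, $P\nabla\kappa_j=0$, $\ \chi_M=\sum_j\kappa_jMe_j$, $\ \pi_M=0$, and
\[
\cA(M,M')=\mu\sum_{i,j}B_{ij}\,Me_i\cdot M'e_j+\mu|Y_f|\,M:M'^T .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:rigid}, translations along $\cN$ are horizontal, and they preserve $E_f$. By uniqueness they preserve $\kappa_j$, so $P\nabla\kappa_j=0$. Put $k_j=e_j+\nabla\kappa_j$ and $\xi_j=Me_j\in\cN$. The field $\chi=\sum_j\kappa_j\xi_j$ lies in $\cH$ and is solenoidal, and $N:=M+\nabla\chi=\sum_j\xi_j\otimes k_j$. For $\psi\in\cH$,
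\[
\int_{Y_f}N:\nabla\psi=\sum_j\int_{Y_f}k_j\cdot\nabla(\xi_j\cdot\psi)=0,\qquad\int_{Y_f}N^T:\nabla\psi=\sum_j\int_{Y_f}k_j\cdot\partial_{\xi_j}\psi=0 .
\]
The first identity is the definition of $\kappa_j$. The second holds because $k_j$ and the periodic domain are invariant along $\xi_j$. Thus $(\chi,0)$ solves \eqref{cellM}. The formula for $\cA$ follows from $2\sym N:\sym N'=N:N'+N:N'^T$ and $\xi_i\cdot k_j=\xi_i\cdot e_j$.
\end{proof}

Fields that are smooth on $\overline\Sigma$ are dense in $\cL$ and in $\cW$. To see this, dilate about the centre of $\Sigma$ and mollify.

\begin{lem}\label{lem:test}
For smooth $\Phi\in\cL$ there are solenoidal $\phi^\eps\in V_\eps$ with $\T\phi^\eps\to\Phi$ in $L^2(\Sigma,H)$ and $\T(D\phi^\eps)\to E_{\nabla\Phi}$ in $L^2(\Sigma\times Y_f)$.
\end{lem}

\begin{proof}
The fields $\Phi(\x)+\eps\chi_{\nabla\Phi(\x)}(x/\eps)$ belong to $V_\eps$ and have these limits. For a closed layer, Lemma~\ref{lem:explicit} shows that their divergence is
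\[
\nabla\cdot\Phi+\sum_j\bigl((\nabla\kappa_j)(x/\eps)\cdot\partial_j\Phi+\eps\kappa_j(x/\eps)\,\partial_j\nabla\cdot\Phi\bigr)=0 .
\]
For an open layer the divergence is $O(\eps)$ in $\|\cdot\|_\eps$, since $\nabla\cdot\chi_M=-\tr M$. Lemma~\ref{lem:div}(i) removes it by a field $b$ with $\|b\|_\eps+\eps\|\nabla b\|_\eps\le C\eps^2$.
\end{proof}

We also need the following observation. Let $w^\eps\in V_\eps$ be solenoidal, with $\T w^\eps\rightharpoonup U$ in $L^2(\Sigma,H)$ and $\eps\|Dw^\eps\|_\eps\to0$. Then
\begin{equation}\label{inL}
U=U(\x)\in\cL .
\end{equation}
Indeed, $U\in L^2(\Sigma,\cH)$ by (U2) and $D_yU=0$, so $U(\x)\in\cN$ by \eqref{korn2}. For a closed layer we pass to the limit in $(w^\eps,\nabla\eta)_\eps=0$, $\eta\in C_0^\infty(\Sigma)$.

\begin{proof}[Proof of Theorem~\ref{thm:deg}(i)]
Here $\theta\to\infty$ and $\lambda\to0$. Test \eqref{weak} with $w^\eps=\theta u^\eps$. By \eqref{korn1},
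\begin{equation}\label{en1}
2\mu\theta^{-1}\|Dw^\eps\|_\eps^2+\|w^\eps\|^2_{\Ge}=\ell_\eps(w^\eps)\le C\bigl(\eps\|Dw^\eps\|_\eps+\|w^\eps\|_{\Ge}\bigr).
\end{equation}
Since $\eps=\sqrt{\lambda/\theta}$, the left-hand side is bounded. Hence $\|Du^\eps\|_\eps\le C\theta^{-1/2}\to0$ and $\eps\|Dw^\eps\|_\eps\le C\sqrt\lambda\to0$, and $\T w^\eps$ is bounded in $L^2(\Sigma,H)$. Every weak limit point $U$ lies in $\cL$ by \eqref{inL}.

Inserting the test functions of Lemma~\ref{lem:test} in \eqref{weak} gives $|\Gamma_D|\int_\Sigma U\cdot\Phi=\int_\Sigma\bar F\cdot\Phi$ for smooth $\Phi\in\cL$. This determines $U$. If $\delta_\eps\to0$, then \eqref{en1} gives
\[
\limsup\|w^\eps\|^2_{\Ge}\le\int_\Sigma\bar F\cdot U=|\Gamma_D|\,\|U\|^2_{L^2(\Sigma)}.
\]
So the traces converge strongly, and \eqref{korn1} applied to $\T w^\eps-U$ gives strong convergence in $L^2(\Sigma,H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}(ii) and (iii)]
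\emph{Step 1: reduction.} In case (ii) put $w^\eps=u^\eps$, $\tilde\ell_\eps=\ell_\eps$, $\tilde F=\bar F$ and $\theta_0=\alpha$. In case (iii), testing \eqref{weak} with $r\in\cR$ gives $(\theta\Pi_\eps u^\eps,r)_{\Ge}=\ell_\eps(r)$. Since $\ell_\eps(r)\to\int_\Sigma\bar F\cdot r(\cdot,0)$, this proves the assertion on $\Pi_\eps u^\eps$. In this case we put
\[
w^\eps=u^\eps-\Pi_\eps u^\eps,\qquad\tilde\ell_\eps(\phi)=\ell_\eps(\phi-\Pi_\eps\phi),\qquad\tilde F=\bar F-\Pi_0\bar F,\qquad\theta_0=0 .
\]
In both cases $\theta\to\theta_0$, and $(w^\eps,q^\eps)$ solves \eqref{weak} with right-hand side $\tilde\ell_\eps$. Moreover, $\tilde\ell_\eps(\phi^\eps)\to\int_\Sigma\tilde F\cdot\Phi$ whenever $\T\phi^\eps\to\Phi\in L^2(\Sigma,\cN)$ strongly in $L^2(\Sigma,H)$.

\emph{Step 2: compactness.} We have
\begin{equation}\label{en2}
2\mu\|Dw^\eps\|^2_\eps+\theta\|w^\eps\|^2_{\Ge}=\tilde\ell_\eps(w^\eps).
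\end{equation}
In case (iii), $\Pi_\eps w^\eps=0$. In case (ii), $\|\Pi_\eps w^\eps\|_{\Ge}\le\|w^\eps\|_{\Ge}$ and $\theta=\alpha$. So Lemma~\ref{lem:korn} shows that the left-hand side of \eqref{en2} is bounded, and that the associated fields $W^\eps$ are bounded in $H^1(\Sigma)$. By Rellich's theorem, along a subsequence,
\[
\T w^\eps\to U\text{ strongly in }L^2(\Sigma,H),\qquad\T(Dw^\eps)\rightharpoonup E\text{ in }L^2(\Sigma\times Y_f).
\]
Here $U\in\cW$ by \eqref{inL} and $\tr E=0$. In case (iii) also $\Pi_0U=0$.

\emph{Step 3: the limit equation.} Let $M\in\mathcal M$, $\sigma_M=2\mu E_M-\pi_MI$ and $\eta\in C_0^\infty(\Sigma)$. By (U2) and \eqref{cellM}, $\iint\sigma_M:\T\nabla(\eta w^\eps)=0$, where the integral is over $\Sigma\times Y_f$. Since $\sigma_M$ is symmetric, the limit $\eps\to0$ gives
\[
\iint\eta\,\sigma_M:E=-\iint\sigma_M:(U\otimes\nabla\eta)=\iint\eta\,\sigma_M:\nabla U .
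\]
For $M'\in\mathcal M$ we have $\pi_M\tr E_{M'}=0$, because $\pi_M=0$ in closed layers and $\tr E_{M'}=0$ in open ones. Hence
\begin{equation}\label{sig}
\int_{Y_f}\sigma_M:M'=\int_{Y_f}\sigma_M:E_{M'}=\cA(M,M').
\end{equation}
Using $\tr E=0$, we conclude that
\begin{equation}\label{ident}
2\mu\int_{Y_f}E_M:E\,dy=\cA(M,\nabla U)\quad\text{a.e. in }\Sigma,\text{ for all }M\in\mathcal M .
\end{equation}
Now test the equation for $w^\eps$ with the fields of Lemma~\ref{lem:test}. By \eqref{ident} and density,
\begin{equation}\label{limit}
\int_\Sigma\cA(\nabla U,\nabla\Phi)+\theta_0|\Gamma_D|\int_\Sigma U\cdot\Phi=\int_\Sigma\tilde F\cdot\Phi\qquad\text{for all }\Phi\in\cW .
\end{equation}

\emph{Step 4: uniqueness and strong convergence.} Apply Lemma~\ref{lem:korn} to the fields of Lemma~\ref{lem:test} and let $\eps\to0$. This gives
\[
\|\Phi\|^2_{H^1(\Sigma)}\le C\int_\Sigma\cA(\nabla\Phi,\nabla\Phi)+C\|\Pi_0\Phi\|^2_{L^2(\Sigma)}
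\]
for smooth $\Phi\in\cW$, and by density for all $\Phi\in\cW$. So $U$ is unique, and the whole sequence $\T w^\eps$ converges. Comparing \eqref{en2} with \eqref{limit} for $\Phi=U$ gives $\|Dw^\eps\|_\eps^2\to\iint|E_{\nabla U}|^2$. By \eqref{ident}, $\iint\T(Dw^\eps):E_{\nabla U}$ has the same limit. Hence $\T(Dw^\eps)\to E_{\nabla U}$ strongly.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pressure}]
Let the layer be open. Test \eqref{weak} with fields supported in a single cell that belong, after rescaling, to the space $\mathcal Z$ of Appendix~\ref{app:bog}. For almost every $\x$ and all $\psi\in\mathcal Z$,
\[
\int_{Y_f}\T q^\eps\,\nabla_y\cdot\psi=2\mu\int_{Y_f}\T(Du^\eps):D_y\psi-\eps\langle\T\cF^\eps,\psi\rangle .
\]
In cases (ii) and (iii), subtract \eqref{cellM} with $M=\nabla U(\x)$ and choose $\psi=\mathcal B(\T q^\eps-\pi_{\nabla U})$. We get
\[
\|\T q^\eps-\pi_{\nabla U}\|_{L^2}\le C\|\T(Du^\eps)-E_{\nabla U}\|_{L^2}+C\eps\to0 .
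\]
In case (i) the same argument with $M=0$ applies, since $\|Du^\eps\|_\eps\to0$.

Let the layer be closed. Every smooth $\Phi:\overline\Sigma\to\cN$ belongs to $V_\eps$. In cases (ii) and (iii), the convergences above, \eqref{sig} and $\pi_M=0$ give
\[
(q^\eps,\nabla\cdot\Phi)_\eps\to\int_\Sigma\cA(\nabla U,\nabla\Phi)+\int_\Sigma(\theta_0|\Gamma_D|U-\tilde F)\cdot\Phi .
\]
In case (i) the limit is $\int_\Sigma(|\Gamma_D|U-\bar F)\cdot\Phi$. Every $\rho\in C_0^\infty(\Sigma)$ is the divergence of $\Phi=\xi\int_{-\infty}^0\rho(\x+t\xi)\,dt$, where $\xi\in\cN$ is a unit vector. So the limit defines a distribution $|Y_f|q_0$. For compactly supported $\Phi$ we have $\int_\Sigma\nabla U:\nabla\Phi^T=0$, since $\nabla\cdot U=0$. The stated equations now follow from Lemma~\ref{lem:explicit}.
\end{proof}

\section{Conclusion}

In the Darcy regime, the two pressure Stokes model approximates the flow with an accuracy that does not depend on the slip length. The loss of half an order in the velocity is confined to the lateral boundary and does not affect the pressure. If the solid surface has tangent directions and $\gamma>-1$, the fluid moves along these directions on a scale larger than $\eps^2$. Macroscopic viscosity enters at $\gamma=1$.

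Some questions are left open. We prove no rates in Theorem~\ref{thm:deg}. The exceptional geometries, which occur only for open layers with $n\ge4$, are not covered when $\gamma\ge1$ or $\alpha=0$; there we expect bending modes to play a role. Finally, our proof of \eqref{rate2} uses the traction condition and the convexity of $\Sigma$, and we make no claim of this order for the Dirichlet problem of \cite{Shen,BAO,Loz}.

\appendix

\section{Unfolding in thin domains}\label{app:unf}

We use the following elementary facts; see \cite{CDG} for background.
\begin{enumerate}[label=(U\arabic*)]
\item $\T$ is multiplicative. It maps $(L^2(\Omega^\eps),\|\cdot\|_\eps)$ and $L^2(\Ge)$ isometrically into $L^2(\Sigma\times Y_f)$ and $L^2(\Sigma\times\Gamma_D)$, and $\nabla_y\T\phi=\eps\T\nabla\phi$. For bounded sequences, weak convergence of the unfoldings is two-scale convergence.
\item If $\phi\in V_\eps$ vanishes on the lateral boundary, then $\int_\Sigma\T\phi\,d\x\in\cH$. If $\phi^\eps\in V_\eps$ and $\T\phi^\eps\rightharpoonup\phi_0$ in $L^2(\Sigma,H)$, then $\phi_0\in L^2(\Sigma,\cH)$. Both statements follow from $\T\phi(\x,y+e_j)=\T\phi(\x+\eps e_j,y)$ on the face $\{y_j=0\}$.
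\end{enumerate}
Let $Z$ be a Hilbert space, $\Psi\in H^1(\Sigma,Z)$, and let $\Psi^z$ be the mean of $\Psi$ over $\omega_z$. The Poincar\'e inequality on boxes and the one-dimensional trace inequality give, with constants independent of $Z$,
\begin{equation}\label{U3}
\sum_z\|\Psi-\Psi^z\|^2_{L^2(\omega_z,Z)}\le C\eps^2\|\Psi\|^2_{H^1(\Sigma,Z)},\qquad\|\Psi\|^2_{L^2(\Sigma_\eps,Z)}\le C\eps\|\Psi\|^2_{H^1(\Sigma,Z)} .
\end{equation}
For scalar $\Psi\in H^1(\Sigma)$, the Poincar\'e inequality on the base cells gives
\begin{equation}\label{U4}
\|\T\Psi-\Psi\|_{L^2(\Sigma\times Y_f)}\le C\eps\|\nabla\Psi\|_{L^2(\Sigma)} .
\end{equation}

\section{The Bogovski\u{\i} operator}\label{app:bog}

Let $\mathcal Z=\{\psi\in H:\psi=0\text{ on }\partial Y_f\setminus S_N\}\subset\cH$. There is a bounded linear map $\mathcal B:\cP\to\mathcal Z$ with $\nabla\cdot\mathcal B\rho=\rho$. For $\rho$ of mean zero this is Bogovski\u{\i}'s theorem on bounded Lipschitz domains, and $\mathcal B\rho\in H_0^1(Y_f)^n$ \cite[Section III.3]{Galdi}. For an open layer, one first subtracts the divergence of a multiple of a fixed smooth field in $\mathcal Z$ with non-zero flux through $S_N$. Every $\mathcal Z$-valued function on $\Sigma$ that is constant on the base cells is the unfolding of an element of $V_\eps$ that vanishes on $\Ge$.

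\begin{thebibliography}{99}\small
\bibitem{Allaire} G.~Allaire. Homogenization of the Stokes flow in a connected porous medium. \emph{Asymptotic Anal.} 2 (1989), 203--222.
\bibitem{AllaireSlip} G.~Allaire. Homogenization of the Navier--Stokes equations with a slip boundary condition. \emph{Comm. Pure Appl. Math.} 44 (1991), 605--641.
\bibitem{AS} M.~Anguiano and F.~J.~Su\'arez-Grau. Newtonian fluid flow in a thin porous medium with non-homogeneous slip boundary conditions. \emph{Netw. Heterog. Media} 14 (2019); arXiv:1712.05998.
\bibitem{BAO} L.~Balazi, G.~Allaire and P.~Omnes. Sharp convergence rates for the homogenization of the Stokes equations in a perforated domain. \emph{Discrete Contin. Dyn. Syst. Ser. B} 30 (2025), 1550--1574.
\bibitem{CDG} D.~Cioranescu, A.~Damlamian and G.~Griso. \emph{The Periodic Unfolding Method}. Springer, 2018.
\bibitem{CDE} D.~Cioranescu, P.~Donato and H.~Ene. Homogenization of the Stokes problem with non-homogeneous slip boundary conditions. \emph{Math. Methods Appl. Sci.} 19 (1996), 857--881.
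\bibitem{DFW} H.~Douanla, J.~Fotso Tachago and J.~L.~Woukeng. Nonlinear Darcy laws for generalized Newtonian fluids with Orlicz growth and oscillating Navier slip in periodic porous media. arXiv:2611.04587.
\bibitem{FG} J.~Fabricius and M.~Gahn. Homogenization and dimension reduction of the Stokes-problem with Navier-slip condition in thin perforated layers. arXiv:2210.12052 (October 2022); journal version in \emph{Multiscale Model. Simul.} 21 (2023). Statement numbers refer to the preprint.
\bibitem{GR} M.~Gahn and V.~Revnic. Homogenized limits of Stokes flow and advective transport in thin perforated domains. \emph{Netw. Heterog. Media} 21 (2026), 801--847.
\bibitem{Galdi} G.~P.~Galdi. \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}. 2nd edition, Springer, 2011.
\bibitem{Griso1} G.~Griso. Error estimate and unfolding for periodic homogenization. \emph{Asymptot. Anal.} 40 (2004), 269--286.
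\bibitem{Griso2} G.~Griso. Interior error estimate for periodic homogenization. \emph{Anal. Appl.} 4 (2006), 61--79.
\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.
\bibitem{LM} M.~Lewicka and S.~M\"uller. The uniform Korn--Poincar\'e inequality in thin domains. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 443--469.
\bibitem{Loz} A.~Lozinski. Quantitative homogenization of Stokes flow in a perforated domain under low regularity of data and geometry. arXiv:2611.21037.
\bibitem{MM} E.~Maru\v si\'c-Paloka and A.~Mikeli\'c. An error estimate for correctors in the homogenization of the Stokes and Navier--Stokes equations in a porous medium. \emph{Boll. Un. Mat. Ital. A} (7) 10 (1996), 661--671.
\bibitem{Miura} T.-H.~Miura. Navier--Stokes equations in a curved thin domain, Part III: thin-film limit. arXiv:2002.06350.
\bibitem{Shen} Z.~Shen. Sharp convergence rates for Darcy's law. \emph{Comm. Partial Differential Equations} 47 (2022), 1098--1123.
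\bibitem{Suslina} T.~A.~Suslina. Homogenization of the Dirichlet problem for elliptic systems: $L_2$-operator error estimates. \emph{Mathematika} 59 (2013), 463--476.
\bibitem{Tartar} L.~Tartar. Incompressible fluid flow in a porous medium: convergence of the homogenization process. Appendix to E.~S\'anchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Springer, 1980.
\end{thebibliography}

\end{document}
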